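\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Law}{\mathrm{Law}}

\begin{document}

\title{Heavy tails and anomalous rates for the Euler approximation of ergodic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the error of the Euler scheme on an unbounded time horizon, for elliptic diffusions in $\R^d$ that contract outside a ball but need not contract inside it. When the top Lyapunov exponent is negative, the classical limit theorem for the normalised error holds uniformly in time. Under an irreducibility condition the stationary error has a power tail, whose index $p_*$ is the positive zero of the moment Lyapunov function. The time-uniform strong order in $L^q$ is therefore the classical order multiplied by $\min(1,p_*/q)$, and it is positive if and only if the Lyapunov exponent is negative. As applications we show that the Langevin algorithm keeps strong order one in every $L^q$ exactly for convex potentials, and that no other method based on the same Brownian increments avoids the loss of order.
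\end{abstract}

\section{Introduction}\label{sec1}

Let $W$ be a $d$-dimensional Brownian motion and let $X$ solve
\begin{equation}\label{sde}
dX_t=a(X_t)\,dt+b(X_t)\,dW_t,\qquad X_0=x_0\in\R^d,\quad t\ge0,
\end{equation}
where the matrix $b$ has columns $b_1,\dots,b_d$. With $\varphi_n(t)=\lfloor nt\rfloor/n$, the Euler scheme of step $1/n$ is
\begin{equation}\label{euler}
dX^n_t=a(X^n_{\varphi_n(t)})\,dt+b(X^n_{\varphi_n(t)})\,dW_t,\qquad X^n_0=x_0 .
\end{equation}
We are interested in the error and its normalised version,
\[
U^n=X^n-X,\qquad V^n=U^n/\ep_n,\qquad
\ep_n=\begin{cases}n^{-1/2}&\text{if $b$ is not constant,}\\ n^{-1}&\text{if $b$ is constant.}\end{cases}
\]
On bounded intervals their behaviour is classical. The first case of the next theorem is due to Kurtz and Protter \cite{KP2} and Jacod and Protter \cite{JP}. The second is its standard analogue for additive noise.

\begin{theo}\label{th1}
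Under condition (A) of Section \ref{sec2.1}, $(X,V^n)$ converges in law, locally uniformly in time, to $(X,V)$. Here $V_0=0$ and, in the two respective cases,
\begin{align}
dV_t&=Da(X_t)V_t\,dt+\sum_jDb_j(X_t)V_t\,dW^j_t-\frac1{\sqrt2}\sum_{j,k}(Db_j\,b_k)(X_t)\,dB^{jk}_t,\label{limM}\\
dV_t&=Da(X_t)V_t\,dt-\frac12\mathcal La(X_t)\,dt-Da(X_t)\,b\Big(\frac12\,dW_t+\frac1{\sqrt{12}}\,dB_t\Big),\label{limA}
\end{align}
where $\mathcal L$ is the generator of $X$ and $B$ is a standard Brownian motion independent of $W$.
\end{theo}

For $d=1$, Podolskij, Veliyev and Yoshida \cite{PVY} refined this result to an Edgeworth expansion, and used it to expand the $L^q$ norms of the error. On a fixed horizon all these norms are of order $\ep_n$.

Ergodic diffusions, however, are simulated over very long horizons. Time-uniform bounds on $U^n$ are known under global contractivity, which for Langevin dynamics means strong convexity; see \cite{DM,FG2,GM}. Beyond that case, the quantitative results we know of compare laws rather than paths \cite{Tal,MSH,CDO,MMS}, or modify the coupling \cite{FG1}. The aim of this paper is to determine when the scheme follows the true path for all time, at what rate, and with what error distribution.

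The answer involves the Jacobian $J_t$ of the stochastic flow. Let $\lambda$ be its top Lyapunov exponent, and let $p_*\in[0,\infty]$ be the supremum of those $p$ for which $\E\|J_t\|^p$ decays exponentially. Then $p_*>0$ exactly when $\lambda<0$, and in that case we prove Theorem \ref{th1} uniformly in $t\ge0$. If moreover $p_*<\infty$ and the linearised flow is irreducible, we show that the stationary error $U^n_\infty$ satisfies the two-sided bound
\begin{equation}\label{main}
\PP(|U^n_\infty|>r)\asymp(\ep_n/r)^{p_*},\qquad \ep_n\le r\le r_1,
\end{equation}
where $r_1>0$ does not depend on $n$. Thus $\E|U^n_\infty|^q$ has order $\ep_n^q$ only for $q<p_*$. Higher moments are carried by rare excursions of size one and have order $\ep_n^{p_*}$, an exponent that depends on the coefficients. This is not an exotic situation. For a double-well potential at low temperature, the long-run root mean square error of the Langevin algorithm has order close to $1/2$ instead of $1$.

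Several ideas behind the proofs come from other areas. Physicists have observed that random multiplicative dynamics with weak additive forcing produce power laws and moment scaling of this type \cite{Pik,Nak}. For affine recursions the power tail is Kesten's theorem \cite{Kes,Gol,GL}. Moment Lyapunov exponents are studied in \cite{Arn}, and Baxendale and Stroock \cite{BS} used the associated eigenfunctions as barriers for the two-point motion of a flow on a compact manifold. Synchronisation of ergodic flows is treated in \cite{FGS}, and its relevance for discretisation in \cite{LPP}. To our knowledge, neither \eqref{main} nor the resulting characterisation of the time-uniform strong order was known. The main work lies in constructing barriers for the nonlinear chain $(X,U^n)$ that are sharp at every scale between $\ep_n$ and $1$. This is done on a non-compact space, without any smoothing assumption on the direction of the error.

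Section \ref{sec2} collects the assumptions and the Lyapunov exponents. Section \ref{sec3} contains the facts about the flow on which the barriers are built. The main theorems are stated in Section \ref{sec4}. They are applied in Section \ref{sec5} to scalar equations, Langevin dynamics and lower bounds for arbitrary methods. The longer proofs are in Section \ref{sec6}.

\section{Background}\label{sec2}

\subsection{Definitions and notation}\label{sec2.1}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_q$ for the $L^q$ norm, $\jb x=1+|x|$ and $\mu(f;B)=\int_Bf\,d\mu$. The bounded Lipschitz metric is denoted by $d_{BL}$. Positive constants $C,c$ do not depend on $n$, and $f\asymp g$ means $cg\le f\le Cg$. All statements involving $n$ are meant for $n$ sufficiently large. The following condition is in force throughout.

\begin{description}
\item[(A)] The functions $a,b$ are $C^2$ with bounded first and second derivatives, and $b$, $b^{-1}$ are bounded. There are $\kappa,R>0$ such that
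\[
v\cdot Da(x)v\le-\kappa|v|^2\quad\text{and}\quad Db(x)=0\qquad\text{for all } |x|\ge R,\ v\in\R^d .
\]
\end{description}

Let $X_t(x)$ and $X^n_t(x)$ be the solutions of \eqref{sde} and \eqref{euler} started at $x$. Put $J_t(x)=DX_t(x)$ and $\Delta_t=\Delta_t(x,u)=X_t(x+u)-X_t(x)$. For $q\ge1$ and $t$ in a bounded interval, the usual Gronwall arguments (see \cite{Kun}) give, uniformly in $x$ and $u\ne0$,
\begin{gather}
\E\|J_t(x)^{\pm1}\|^q\le C,\qquad \E\|J_t(x)-I\|^q\le Ct^{q/2},\qquad \|\jb{X_t(x)}^{\pm1}\|_q\le C\jb x^{\pm1},\label{E1}\\
\big\||\Delta_t|^{\pm1}\big\|_q\le C|u|^{\pm1},\qquad \|\Delta_t-J_t(x)u\|_q\le C|u|^2,\label{E2}\\
\|X^n_t(x)-X_t(x)\|_q\le C\ep_n\jb x .\label{E3}
\end{gather}
On the same time range the Bismut--Elworthy--Li formula \cite{EL} yields
\begin{equation}\label{BEL}
|\nabla_x\E f(X_t(x))|\le Ct^{-1/2}\|f(X_t(x))\|_2 .
\end{equation}
A segment meets the ball $\{|x|<R\}$ in length at most $2R$. Hence $(a(x+u)-a(x))\cdot u\le-\kappa|u|^2+C|u|$, and It\^o's formula gives, for all $t\ge0$ and $q>0$,
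\begin{equation}\label{E4}
\E|\Delta_t|^q\le e^{-q\kappa t/2}|u|^q+C,\qquad \E|X_t(x)|^q\le e^{-q\kappa t/2}|x|^q+C .
\end{equation}
Similarly $\E|X^n_k(x)|^q\le e^{-ck}|x|^q+C$ for integers $k\ge0$. A path started far away stays outside the ball up to time $t$ with probability close to one, and on that event $\|J_t\|\le e^{-\kappa t}$. Therefore
\begin{equation}\label{E5}
\limsup_{|x|\to\infty}\E\|J_t(x)\|^q\le e^{-q\kappa t}.
\end{equation}
By ellipticity, the law of the path $X(x)$ has full support among paths starting at $x$ \cite{SV}. By Harris' theorem (see \cite{MSH}) there is a unique invariant law $\pi$, and
\begin{equation}\label{Harris}
|\E f(X_t(x))-\pi(f)|\le Ce^{-ct}\jb x\qquad\text{whenever } |f|\le\jb\cdot .
\end{equation}

\subsection{Lyapunov exponents and the stationary error}\label{sec2.2}

The top Lyapunov exponent and the moment Lyapunov function are
\[
\lambda=\lim_{t\to\infty}\frac1t\int\E\log\|J_t(x)\|\,\pi(dx),\qquad
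\Lambda(p)=\lim_{t\to\infty}\frac1t\log\sup_x\E\|J_t(x)\|^p,\quad p\ge0 .
\]
Both limits exist by subadditivity. By Kingman's theorem, $t^{-1}\log\|J_t(x)\|\to\lambda$ a.s.\ for $\pi$-almost every $x$. The function $\Lambda$ is finite and convex, $\Lambda(0)=0$, and $\Lambda(p)\ge p\lambda$. We set
\[
p_*=\sup\{p>0:\ \Lambda(p)<0\}\in[0,\infty],\qquad\sup\emptyset=0 .
\]
Then $\Lambda<0$ on $(0,p_*)$. If $0<p_*<\infty$, convexity gives $\Lambda(p_*)=0$ and $\Lambda>0$ on $(p_*,\infty)$.

A closed set $E\subset\R^d\times\R^d$ is called an \emph{invariant subbundle} if each fibre $\{v:(x,v)\in E\}$ is a linear space, and $(x,v)\in E$ implies $(X_t(x),J_t(x)v)\in E$ a.s.\ for every $t>0$. Our irreducibility condition is the following.

\begin{description}
\item[(I)] The only invariant subbundles are $\R^d\times\{0\}$ and $\R^d\times\R^d$.
\end{description}

At integer times $(X_k,U^n_k)$ is a Feller chain. Its transition operator and that of the linearised flow are
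\[
Q_nf(x,u)=\E f\big(X_1(x),X^n_1(x+u)-X_1(x)\big),\qquad P_tf(x,u)=\E f\big(X_t(x),J_t(x)u\big),\qquad P=P_1 .
\]
From now on $\mu_n$ denotes \emph{any} invariant probability of $Q_n$, and constants do not depend on this choice. By the moment bounds above, such laws exist and their moments of every order are bounded in $n$. In particular
\begin{equation}\label{stat}
\mu_n(Q_nF-F)=0\qquad\text{for every measurable $F$ of polynomial growth.}
\end{equation}
Every limit point of $m^{-1}\sum_{k\le m}\Law(X_k,U^n_k)$ as $m\to\infty$ is invariant, and moments converge along the corresponding subsequence. Bounds on $\mu_n(|u|^q)$ are thus bounds on the lower and upper limits of $m^{-1}\sum_{k\le m}\E|U^n_k|^q$.

\section{Contraction and expansion of the flow}\label{sec3}

Below the critical exponent, contraction of the Jacobian passes to the nonlinear flow.

\begin{prop}\label{contr}
We have $p_*>0$ if and only if $\lambda<0$. If $0<q<p_*$, then $\E|\Delta_t(x,u)|^q\le Ce^{-ct}|u|^q$ for all $x,u$ and $t\ge0$.
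\end{prop}

We call a measurable function $f(x,u)$ \emph{regular of degree} $q>0$ if $f(x,0)=0$ and, uniformly in $x$,
\[
|f(x,u)-f(x,u')|\le C|u-u'|^{q\wedge1}(|u|+|u'|)^{q-q\wedge1}.
\]
This holds whenever $0\le f\le C|u|^q$ and $f^{1/(q\vee1)}$ is even and subadditive in $u$. At and above the critical exponent we use eigenfunctions of this kind.

\begin{prop}\label{eigen}
Assume (I), and let $p>0$ satisfy $\Lambda(p)\ge0$. There is a continuous function $G_p$, homogeneous in $u$ and regular, both of degree $p$, such that $0<G_p(x,u)\le|u|^p$ for $u\neq0$ and
\[
P_tG_p=e^{\Lambda(p)t}G_p,\qquad\lim_{|x|\to\infty}\sup_{|u|=1}G_p(x,u)=0 .
\]
If $\Lambda(p)>0$ and $\eta>0$ is small, then $\widetilde G_p=G_p-\eta|u|^p$ satisfies
\begin{equation}\label{Gtilde}
P\widetilde G_p-\widetilde G_p\ge c|u|^p,\qquad \widetilde G_p\ge c|u|^p\ \text{ if }|x|\le1,\qquad \widetilde G_p\le-c|u|^p\ \text{ if $|x|$ is large.}
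\end{equation}
\end{prop}

On regular functions the Euler chain is close to the linearised flow. The scale of the local error is
\[
h=h_n(x,u)=\ep_n(\jb x+|u|).
\]

\begin{lem}\label{pert}
Let $f$ be regular of degree $q$ and let $0<\beta\le q\wedge1$. For $|u|\le1$,
\[
|Q_nf-Pf|\le C\big(|u|^{q+\beta}+h^\beta|u|^{q-\beta}+h^q\big).
\]
If instead $\jb x^{-\beta}f$ is regular of degree $q$, the bound holds with an additional factor $\jb x^\beta$.
\end{lem}

\begin{proof}
By \eqref{E2} and \eqref{E3}, every $L^m$ norm of $X^n_1(x+u)-X_1(x)-J_1(x)u$ is at most $C(|u|^2+h)$. H\"older's inequality gives $|Q_nf-Pf|\le C(|u|^2+h)^\beta(|u|+h)^{q-\beta}$. Now distinguish the cases $h\le|u|$ and $h>|u|$. For the weighted version use also the last bound in \eqref{E1}.
\end{proof}

\section{Limit theorem and exact rates}\label{sec4}

\subsection{The limit theorem, uniformly in time}

Our first theorem does not require irreducibility.

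\begin{theo}\label{thCLT}
Assume (A) and $\lambda<0$.
\begin{itemize}
\item[(i)] For $0<q<p_*$ we have $\sup_{t\ge0}\E|U^n_t|^q\le C\ep_n^q\jb{x_0}^q$ and $\mu_n(|u|^q)\asymp\ep_n^q$.
\item[(ii)] As $t\to\infty$, the law of $(X_t,V_t)$ converges to a law $\nu$ that does not depend on $x_0$. Moreover
\[
\lim_{n\to\infty}\ \sup_{t\ge0}\ d_{BL}\big(\Law(X_t,V^n_t),\Law(X_t,V_t)\big)=0,
\]
and the law of $(x,u/\ep_n)$ under $\mu_n$ converges to $\nu$.
\end{itemize}
\end{theo}

\subsection{Tails and strong rates}

For $p_*>0$ and $q>0$ define
\[
\omega_n(q)=\begin{cases}\ep_n^{q},&q<p_*,\\ \ep_n^{p_*}\log(1/\ep_n),&q=p_*,\\ \ep_n^{p_*},&q>p_*.\end{cases}
\]
The main result of the paper is the following.

\begin{theo}\label{thmain}
Assume (A), (I) and $0<p_*<\infty$. There is $r_1>0$ such that
\[
\mu_n(|u|>r)\asymp(\ep_n/r)^{p_*}\qquad\text{uniformly in } \ep_n\le r\le r_1 .
\]
Furthermore, $\mu_n(|u|^q)\asymp\omega_n(q)$ for every $q>0$, and $\nu(|v|>y)\asymp y^{-p_*}$ for $y\ge1$.
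\end{theo}

The sign of $\lambda$ cannot be dispensed with.

\begin{theo}\label{thneg}
Assume (A), (I) and $\lambda\ge0$. For every $\gamma>0$ there are $\delta,c>0$ such that $\mu_n(|u|>\delta)\ge c\,\ep_n^\gamma$. If $\lambda>0$, this also holds with $\gamma=0$.
\end{theo}

Together, the three theorems determine the time-uniform strong order in all cases.

\begin{cor}\label{order}
Under (A) and (I), for every $q>0$,
\[
\lim_{n\to\infty}\frac{\log\sup_{t\ge0}\E|U^n_t|^q}{\log\ep_n}=\min(q,p_*).
\]
In particular, the scheme has a polynomial strong rate uniformly in time if and only if $\lambda<0$.
\end{cor}

\begin{proof}
The supremum is at least $\mu_n(|u|^q)$ for some invariant $\mu_n$, so the three theorems bound it from below. For the upper bound use Theorem \ref{thCLT}(i) if $q<p_*$. If $q\ge p_*>0$, interpolate between an exponent slightly below $p_*$ and a very large one, for which the moments of $U^n_t$ are bounded in $n$ and $t$. If $p_*=0$, boundedness suffices.
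\end{proof}

\begin{remark}
For $q\ge p_*$ we obtain the exact order of the time-averaged error, but only the exponent of $\sup_t\E|U^n_t|^q$. When $\lambda=0$ we do not decide whether the scheme converges at a rate slower than every power.
\end{remark}

\subsection{On condition (I)}

\begin{prop}\label{irr}
Condition (I) holds if $d=1$. It also holds if $b$ is constant and the matrices $Da(z)$, $z\in\R^d$, have no common invariant subspace other than $\{0\}$ and $\R^d$.
\end{prop}

\begin{proof}
Let $E$ be an invariant subbundle containing $(x,v)$ with $v\ne0$. If $d=1$, the closed set $\{y:(y,1)\in E\}$ contains the support of $X_1(x)$, which is $\R$.

If $b$ is constant, $J_t$ is a continuous function of the path of $X$. Consider paths that move quickly from $x$ to $z$, wait there, and then move quickly to $y$. As $E$ is closed, $(y,e^{tDa(z)}v)\in E$ for all $y,z$ and $t\ge0$. Hence all fibres coincide and are invariant under every $Da(z)$.
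\end{proof}

\section{Applications}\label{sec5}

\subsection{Scalar equations}

In dimension one, the setting of \cite{PVY}, condition (A) is all that is needed.

\begin{prop}\label{scalar}
If $d=1$, then $p_*>1$. Hence Theorem \ref{thCLT} applies, and $\sup_{t\ge0}\E|U^n_t|\asymp\ep_n$.
\end{prop}

\begin{proof}
Since $J_t>0$, we have $\E|J_t(x)|=\partial_x\E X_t(x)$. By \eqref{BEL} and \eqref{Harris}, $\E J_{k+1}(x)\le Ce^{-ck}\jb x$. Put $s_k=\sup_x\E J_k(x)$. By \eqref{E5} and the Markov property, $\E J_{k+1}(x)\le e^{-\kappa/2}s_k$ for $x$ outside a fixed compact set. Thus $s_{k+1}\le\max(e^{-\kappa/2}s_k,Ce^{-ck})$. It follows that $\Lambda(1)<0$, and $p_*>1$ by continuity of $\Lambda$.
\end{proof}

\subsection{The Langevin algorithm}

Let $a=-\nabla\Psi$ and $b=\sigma I$ with $\sigma>0$. We assume that $\Psi\in C^3$ has bounded second and third derivatives and that $D^2\Psi\ge\kappa I$ outside a ball. Then (A) holds, $\ep_n=1/n$, and \eqref{euler} is the unadjusted Langevin algorithm.

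\begin{prop}\label{langevin}
\begin{itemize}
\item[(i)] If $\Psi$ is convex, then $p_*=\infty$. Otherwise $p_*<\infty$ and (I) holds. Hence $\sup_t\|U^n_t\|_q=O(1/n)$ for every $q$ if and only if $\Psi$ is convex.
\item[(ii)] If $d=1$ and $\Psi$ has a non-degenerate local maximum, then $p_*\to1$ as $\sigma\to0$. For small $\sigma$, the long-run mean square error therefore has exact order $n^{-p_*}$ with $1<p_*<2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) If $\Psi$ is convex, then $\|J_1\|\le\exp(-\kappa\int_0^11_{\{|X_s|>R\}}ds)$. The integral exceeds $1/2$ with a probability that is bounded below in $x$. So $\sup_x\E\|J_1(x)\|^p<1$ for every $p>0$.

Now suppose that $-D^2\Psi(z)$ has largest eigenvalue $\alpha>0$, with spectral projection $\Pi$. Choose $\alpha'\in(0,\alpha)$ above all other eigenvalues, and put $\mathsf q(v)=|\Pi v|^2-|v-\Pi v|^2$. While $X$ stays in a small neighbourhood of $z$, we have $\frac d{dt}\mathsf q(J_tv)\ge2\alpha'\mathsf q(J_tv)$. Hence $\|J_t(z)\|\ge e^{\alpha't}$ with probability at least $e^{-C(t+1)}$. This gives $\Lambda(p)\ge p\alpha'-C$, so $p_*<\infty$.

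If the Hessians had a common non-trivial invariant subspace, its orthogonal complement would be invariant too. Then $\Psi(x',x'')=\Psi_1(x')+\Psi_2(x'')$. Letting $x''\to\infty$ shows that $\Psi_1$ is convex, and likewise $\Psi_2$, which is a contradiction. So Proposition \ref{irr} applies.

(ii) Let $\Psi'(z)=0$ and $\Psi''(z)=-\alpha<0$. The semigroup $f\mapsto\E[J_t^pf(X_t)]$ has generator $\mathcal L-p\Psi''$ and is symmetric in $L^2(\pi)$. Its $L^2$ norm is thus at most its $L^\infty$ norm, which is $\sup_x\E J_t(x)^p$. Conjugating the generator by $e^{-\Psi/\sigma^2}$, we get
\[
\Lambda(p)\ge-\int\Big[\frac{\sigma^2}2(g')^2+\Big(\frac{(\Psi')^2}{2\sigma^2}+\Big(p-\frac12\Big)\Psi''\Big)g^2\Big]dx
\]
for all $g\in C_c^\infty$ with $\int g^2=1$. Take $g(x)=\sigma^{-1/2}g_0((x-z)/\sigma)$. As $\sigma\to0$, the right side tends to $(p-\frac12)\alpha-\frac12\int((g_0')^2+\alpha^2y^2g_0^2)\,dy$. The supremum of this expression over $g_0$ is $(p-1)\alpha$. So for each $p>1$ we have $p_*<p$ when $\sigma$ is small, while $p_*>1$ by Proposition \ref{scalar}.
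\end{proof}

\subsection{Lower bounds for arbitrary methods}

For additive noise, the loss of order is a property of the equation and not of the scheme.

\begin{theo}\label{thopt}
Assume (A) and (I), with $b$ constant, and let $q>0$. There is $c>0$ such that, for all random variables $\widehat X_1,\widehat X_2,\dots$ that are measurable functions of $(W_{i/n})_{i\ge0}$,
\[
\liminf_{m\to\infty}\frac1m\sum_{k=1}^m\E|\widehat X_k-X_k|^q\ge\begin{cases}c\,\omega_n(q)&\text{if }\lambda<0,\\ c&\text{if }\lambda>0.\end{cases}
\]
\end{theo}

\section{Proofs}\label{sec6}

We write $\ep=\ep_n$.

\subsection{Auxiliary results}

\begin{lem}\label{finite}
Theorem \ref{th1} remains true, with $X_0=x$ and $V_0=v$ in the limit, if $X$ starts at $x_n\to x$ and $X^n$ starts at $x_n+\ep v_n$ with $v_n\to v$.
\end{lem}

\begin{proof}
For non-constant $b$ the argument of \cite{KP2,JP} applies without change. The process $V^n$ solves a linear equation with bounded coefficients that converge in probability. It is driven by $W$ and by $\sqrt n\int(W^k-W^k_{\varphi_n})\,dW^j$, and these converge jointly in law to $W$ and $B^{jk}/\sqrt2$. The initial values enter only through $X(x_n)\to X(x)$ and $V^n_0=v_n$.

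For constant $b$ put $g_n(s)=1-n(s-\varphi_n(s))$. It\^o's formula for $a(X_s)-a(X_{\varphi_n(s)})$ and Fubini's theorem give
\[
V^n_t=v_n+\int_0^tA^n_sV^n_{\varphi_n(s)}ds-\int_0^tg_n(s)\big(\mathcal La(X_s)\,ds+Da(X_s)b\,dW_s\big)+o_\PP(1).
\]
Here $A^n$ is bounded and converges in probability to $Da(X)$. Put $B^n=\sqrt{12}\int_0^\cdot(g_n-\frac12)\,dW$. Then $(W,B^n)$ converges in law to $(W,B)$. By the stability theorem of \cite{KP1}, $(W,B^n,V^n)$ converges in law to $(W,B,V)$, with $V$ given by \eqref{limA}.
\end{proof}

The next lemma is the only place where we use that the scheme actually makes errors of size $\ep$.

\begin{lem}\label{inject}
For every $L>0$ there is $c>0$ such that $\mu_n(|x|\le1,\ |u|>L\ep)\ge c$.
\end{lem}

\begin{proof}
The laws $\mu_n$ are tight and invariant. So it suffices to bound $\PP(|X_1|<1,|U^n_1|>L\ep)$ from below along any bounded sequence of starting points $(x_n,u_n)$. We may assume that $x_n\to x$.

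If $|u_n|/\ep\to\infty$, then $|U^n_1|/\ep\to\infty$ in probability by \eqref{E2} and \eqref{E3}, and $\PP(|X_1(x)|<1)>0$. If $u_n/\ep\to v$, Lemma \ref{finite} bounds the lower limit by $\PP(|X_1|<1,|V_1|>L)$ from below. Given $W$, the vector $V_1$ is Gaussian with covariance
\[
\int_0^1J_1J_s^{-1}\,\Gamma(X_s)\,(J_1J_s^{-1})^\star ds,
\]
where $\star$ denotes transposition and $\Gamma=\frac12\sum_{j,k}(Db_jb_k)(Db_jb_k)^\star$ or $\Gamma=\frac1{12}(Da\,b)(Da\,b)^\star$ in the two cases. By (A), $\Gamma\neq0$ on a non-empty open set. With positive probability $X$ visits this set and ends in the unit ball. On that event $V_1$ has unbounded conditional support.
\end{proof}

\begin{lem}\label{aver}
Let $K$ be a Markov operator on $\R^d$ or $\R^d\times S^{d-1}$ that preserves $C_0$, and let $f$ be bounded and continuous. Suppose that $f\le\alpha$ outside a compact set, and that $\varrho(f)\le\alpha$ for every invariant probability $\varrho$. Then
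$\limsup_{m}\sup_z m^{-1}\sum_{k<m}K^kf(z)\le\alpha$.
\end{lem}

\begin{proof}
For any points $z_m$, a vague limit $\varrho$ of $\varrho_m=m^{-1}\sum_{k<m}K^k(z_m,\cdot)$ is an invariant subprobability. Since $(f-\alpha)^+$ has compact support, $\limsup\varrho_m(f-\alpha)\le\varrho(f-\alpha)\le0$ along the subsequence.
\end{proof}

\subsection{Proof of Proposition \ref{contr}}

\emph{Step 1.} If $p_*>0$, then $\lambda<0$ because $\Lambda(p)\ge p\lambda$. Conversely, let $\lambda<0$. Choose $S$ such that $f(x)=\E\log\|J_S(x)\|$ satisfies $\pi(f)<0$. By \eqref{E5}, $f\le-\kappa S/2$ outside a compact set. Lemma \ref{aver} for the chain $(X_{kS})$ and submultiplicativity of the norm give a time $T$ with $\sup_x\E\log\|J_T(x)\|<0$. Using $e^y\le1+y+y^2e^{|y|}$ and \eqref{E1}, we get $\sup_x\E\|J_T(x)\|^p<1$ for small $p>0$. Hence $p_*>0$.

If $1\le q<p_*$, the contraction estimate follows from $\Delta_t=\int_0^1J_t(x+su)u\,ds$ and Minkowski's inequality. It remains to treat $q<1$.

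\emph{Step 2.} We claim that for all $x,u$ and $\delta>0$ we have $\PP(|\Delta_t|<\delta)>0$ for all large $t$. By the support theorem \cite{SV} it suffices to find a control that brings the two points together. Under fast controls the drift is negligible.

Let $d\ge2$, so that $b$ is constant outside the ball. Steer the first point very far away. If the second point is then in the closed ball, steer it out along a segment of length at most $2R+1$. This moves the first point by a bounded amount, so both are now outside. Choose a unit vector $\xi$ having non-negative scalar product with both points, and translate them far along $\xi$. Neither enters the ball, and both end deep in the half-space $\{z\cdot\xi>R\}$. Now hold the first point fixed. The half-space is convex and $b$ is constant there, so the difference contracts at rate $\kappa$. For $d=1$, steer the lower point into $(R,\infty)$ and hold it there. The order of the points is preserved, and the same conclusion follows.

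\emph{Step 3.} We argue as in the weak Harris theorem of \cite{HMS}. Choose $T\ge1$ with $\sup_x\E\|J_T(x)\|^q\le1/4$. By \eqref{E2} there is $\delta>0$ such that $\E|\Delta_T|^q\le|u|^q/2$ for $|u|\le\delta$. Put $f(u)=\min(|u|,\delta)^q$. Then $f(\Delta_{kT})$ is a supermartingale, and $\E f(\Delta_{kT})\le f(u)/2$ for $|u|\le\delta$ and $k\ge1$.

By \eqref{E4}, choose $R'\geq\delta$ such that $\E|\Delta_t|^q\le e^{-q\kappa/4}|u|^q$ for $|u|\ge R'$ and $t\ge1$. By \eqref{E5} there are $k_1$ and $R''$ such that $\E|\Delta_{k_1T}|\le\delta/2$ for $|u|\le R'$ and $|x|\ge R''$. The sets $\{(x,u):\E f(\Delta_{kT})<\delta^q\}$ are open and increase with $k$. By Step 2 they cover $\R^{2d}$. Compactness gives $m\ge k_1$ and $c>0$ such that
\[
\E f(\Delta_{mT})\le(1-c)f(u)\qquad\text{for all $x$ and all }|u|\le R'.
\]
Let $g=f+\eta|u|^q$. For small $\eta>0$, \eqref{E2} gives $\E g(\Delta_{mT})\le(1-c/2)g(u)$ when $|u|\le R'$. When $|u|\ge R'$ we have $\E g(\Delta_{mT})\le\delta^q+\eta e^{-q\kappa/4}|u|^q\le(1-c')g(u)$. Since $g\asymp|u|^q$, iteration completes the proof. \qed

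\subsection{Proof of Proposition \ref{eigen}}

Write $\Lambda=\Lambda(p)$ and $N_t(x,u)=\E|J_t(x)u|^p$. For $\theta\in(\Lambda,\Lambda+1)$ put
\[
R_\theta=\int_0^\infty e^{-\theta t}N_t\,dt,\qquad m_\theta=\sup_{x,\,|u|=1}R_\theta(x,u).
\]
The Markov property gives
\begin{equation}\label{res}
R_\theta=\int_0^te^{-\theta s}N_s\,ds+e^{-\theta t}P_tR_\theta .
\end{equation}
We claim that $m_\theta\to\infty$ as $\theta\downarrow\Lambda$. Otherwise $R_\Lambda\asymp|u|^p$, and \eqref{res} gives $PR_\Lambda\le(1-c)e^{\Lambda}R_\Lambda$. Then $N_k\le C(1-c)^ke^{\Lambda k}|u|^p$, which contradicts the definition of $\Lambda$.

The function $R_\theta^{1/(p\vee1)}$ is subadditive in $u$. So the functions $R_\theta/m_\theta$ are regular of degree $p$, with a common constant. For $|u|=1$ and $t\le1$, \eqref{res} and \eqref{E1} then give
\[
R_\theta(x,u)=e^{-\theta t}\,\E R_\theta(X_t(x),u)+O\big(m_\theta\,t^{(p\wedge1)/2}\big).
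\]
By \eqref{BEL}, the expectation is Lipschitz in $x$ with constant $Cm_\theta t^{-1/2}$. Hence the family $R_\theta/m_\theta$ is locally equicontinuous. Let $G_p$ be a locally uniform limit as $\theta\downarrow\Lambda$. By \eqref{res}, $P_tG_p=e^{\Lambda t}G_p$.

Since $\theta>0$, \eqref{res} and \eqref{E5} show that $R_\theta(x,u)\le C+e^{-p\kappa/2}m_\theta$ for $|u|=1$ and $x$ outside a fixed compact set. So for $\theta$ near $\Lambda$ the supremum $m_\theta$ is attained in that set, and $G_p\not\equiv0$. The zero set of $G_p$ is closed, has linear fibres by subadditivity, and is invariant by the eigenvalue equation. By (I), $G_p>0$ for $u\ne0$. Next, $G_p(x,u)\le\E\|J_t(x)\|^p|u|^p$ for every $t$, so \eqref{E5} gives the decay in $x$.

Finally, let $\Lambda>0$. Then
\[
P\widetilde G_p-\widetilde G_p=(e^\Lambda-1)G_p+\eta\,(|u|^p-N_1).
\]
For large $|x|$ the second term is at least $c\eta|u|^p$ by \eqref{E5}. On the remaining compact set the first term dominates if $\eta$ is small. The other two inequalities in \eqref{Gtilde} follow from the positivity and the decay of $G_p$. \qed

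\subsection{Proof of Theorem \ref{thCLT}}

(i) For $0<q<p_*$ put $D_q(x,u)=\sum_{k\ge0}\E|\Delta_k(x,u)|^q$. By Proposition \ref{contr}, $|u|^q\le D_q\le C|u|^q$. The function $D_q^{1/(q\vee1)}$ is a metric in the pair $(x,x+u)$, so $D_q$ is regular of degree $q$. By construction, $\E D_q(X_1(x),\Delta_1)=D_q-|u|^q$. With \eqref{E3} and Young's inequality we obtain, for all $(x,u)$,
\begin{equation}\label{Dq}
Q_nD_q-D_q\le-|u|^q+Ch^{q\wedge1}(|u|+h)^{q-q\wedge1}\le-\tfrac12|u|^q+Ch^q .
\end{equation}
Hence $\E D_q(X_{k+1},U^n_{k+1})\le(1-c)\,\E D_q(X_k,U^n_k)+C\ep^q\jb{x_0}^q$. This proves the time-uniform bound at integer times, and \eqref{E2}, \eqref{E3} extend it to all times. Integrating \eqref{Dq} and using \eqref{stat} gives $\mu_n(|u|^q)\le C\ep^q$. The reverse inequality follows from Lemma \ref{inject}.

(ii) Fix $0<q<p_*\wedge1$, and let $\mathsf T_t$ be the transition semigroup of $(X,V)$. The process $V_t$ is affine in $V_0$, with linear part $J_t$. So by (i) and Fatou's lemma, $\sup_t\E|V_t|^q\le C(\jb{X_0}^q+|V_0|^q)$.

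For $t\ge s$ write $V_t=J_tJ_{t-s}^{-1}V_{t-s}+V'$, where $V'$ is the solution restarted from $0$ at time $t-s$. The first term has $q$th moment at most $Ce^{-cs}\E|V_{t-s}|^q$. By \eqref{Harris}, the law of $(X_t,V')$ converges as $t\to\infty$ to $\nu_s=\int\mathsf T_s((y,0),\cdot)\,\pi(dy)$, locally uniformly in the starting point. It follows that $(\nu_s)$ is Cauchy for $d_{BL}$. If $\nu$ denotes its limit, then
\begin{equation}\label{erg}
\mathsf T_t(z,\cdot)\to\nu\qquad\text{locally uniformly in }z .
\end{equation}

For the uniform statement consider any sequence $(t_n)$. If it is bounded, apply Theorem \ref{th1}. If $t_n\to\infty$, fix an integer $T$ and put $k_n=\lfloor t_n\rfloor-T$. By (i), the laws of $(X_k,V^n_k)$ lie in a compact set $\mathcal K$ that does not depend on $k$ or $n$. Along a subsequence, $\Law(X_{k_n},V^n_{k_n})\to\varrho\in\mathcal K$ and $t_n-k_n\to T'\in[T,T+1]$. By the Markov property and Lemma \ref{finite}, $\Law(X_{t_n},V^n_{t_n})\to\varrho\mathsf T_{T'}$. Since $T$ is arbitrary, \eqref{erg} shows that every limit point equals $\nu$. This is also the limit of $\Law(X_{t_n},V_{t_n})$. The same argument for the stationary chain proves the assertion about $\mu_n$. \qed

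\subsection{Proof of Theorem \ref{thmain}}

Write $p=p_*$, $\beta=\min(p/2,1)$, $G=G_p$ and $\widetilde G=\widetilde G_{p+\beta}$. Thus $PG=G$. We measure the mass of $\mu_n$ at scale $r$ by the function
\[
\Theta_r(u)=\min\big(r^{-\beta}|u|^{p+\beta},\ r^\beta|u|^{p-\beta}\big).
\]
The heart of the proof is the estimate
\begin{equation}\label{flux}
\mu_n(\Theta_r)\asymp\ep^p\qquad\text{uniformly in }\ep\le r\le1 .
\end{equation}
Informally, the linearised flow conserves $G$, the scheme creates it at rate $\ep^p$, and this flux has to cross every scale.

\emph{Step 1: the upper bound in \eqref{flux}.} It suffices to treat $\ep\le r\le r_0$ for a small fixed $r_0$, since $\Theta_r\asymp\Theta_{r_0}$ for $r\in[r_0,1]$. Put $y=(|u|/r)^\beta$ and
\[
H=G-r^{-\beta}\widetilde G+C_1|u|^py^2 .
\]
For large $|x|$ we have $H\ge c|u|^py$ by \eqref{Gtilde}. On the remaining compact set $G\ge c_0|u|^p$, so that $H\ge|u|^p(c_0-y+C_1y^2)$. Taking $C_1=1/c_0$, we obtain for all $(x,u)$
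\begin{equation}\label{Hsize}
c|u|^py\le H\le C|u|^p(1+y^2).
\end{equation}
Let $|u|\le r$. We apply Lemma \ref{pert} to $G$ and $\widetilde G$, and use \eqref{Gtilde} together with $Q_n|u|^{p+2\beta}\le C(|u|+h)^{p+2\beta}$. Since $|u|^{p+\beta}=r^\beta|u|^py$ and $h/r\le h/\ep$, we get
\[
Q_nH-H\le-|u|^py\,\big(c-Cr^\beta-Cy\big)+Cs,\qquad s:=h^\beta|u|^{p-\beta}+h^p(h/\ep)^{2\beta}.
\]
Thus there are $r_0,\delta\in(0,1)$ such that
\begin{equation}\label{Hdrift}
Q_nH-H\le-c\,\Theta_r+Cs\qquad\text{for }|u|\le\delta r .
\end{equation}

We glue $H$ to the function $D=D_{p-\beta}$ of \eqref{Dq} by setting $F=\min(H,\eta r^\beta D)$. Note that $r^\beta D\asymp|u|^p/y$. By \eqref{Hsize} we can fix $\eta>0$ so small that $F=H$ implies $|u|\le\delta r$. At such points $Q_nF-F\le Q_nH-H$, and \eqref{Hdrift} applies.

At all other points $F=\eta r^\beta D$, and \eqref{Hsize} forces $|u|\ge cr$. There \eqref{Dq} gives
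\[
Q_nF-F\le\eta r^\beta\big(-\tfrac12|u|^{p-\beta}+Ch^{p-\beta}\big)\le-c\,\Theta_r+Ch^p .
\]
Indeed, either $Ch^{p-\beta}\le\frac14|u|^{p-\beta}$, or else $h\ge c|u|\ge c'r$.

Hence $Q_nF-F\le-c\,\Theta_r+Cs$ everywhere, and \eqref{stat} yields $\mu_n(\Theta_r)\le C\mu_n(s)$. All moments of $h/\ep$ under $\mu_n$ are bounded. H\"older's inequality and Theorem \ref{thCLT}(i), with an exponent in $(p-\beta,p)$, give $\mu_n(s)\le C\ep^p$.

\emph{Step 2: the lower bound in \eqref{flux}.} Define
\[
\widehat G(x,u)=\sum_{k\ge0}\E\big[\jb{X_k(x)}^\beta|J_k(x)u|^{p-\beta}\big].
\]
Since $p-\beta<p_*$, H\"older's inequality and \eqref{E4} show that $\widehat G\asymp\jb x^\beta|u|^{p-\beta}$. The function $\jb x^{-\beta}\widehat G$ is regular of degree $p-\beta$, and $\widehat G-P\widehat G=\jb x^\beta|u|^{p-\beta}$. For $M\ge1$ put
\[
S=G-M\ep^\beta\widehat G,\qquad h_0=\ep\jb x .
\]
On the set $\{S>0,\ |u|\le1\}$ we have $Mh_0^\beta\le|u|^\beta$ and $h\le2h_0\le2|u|$. Lemma \ref{pert} gives there
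\begin{align*}
Q_nS-S&\ge Mh_0^\beta|u|^{p-\beta}-C\big(|u|^{p+\beta}+h_0^\beta|u|^{p-\beta}\big)-CMh_0^\beta\big(|u|^{p}+h_0^\beta|u|^{p-2\beta}\big)\\
&\ge(M-C_2)\,h_0^\beta|u|^{p-\beta}-C_2|u|^{p+\beta},
\end{align*}
where $C_2$ does not depend on $M$. Fix $M=C_2+1$ and let $F=\min(S^+,r^p)$. Because $S\le|u|^p$, we have $F\ge S-r^{-\beta}|u|^{p+\beta}$ everywhere. We distinguish three regions.
\begin{itemize}
\item On $\{S>0,|u|<r\}$ we have $F=S$ and $r^{-\beta}Q_n|u|^{p+\beta}\le C\Theta_r$. Hence $Q_nF-F\ge\ep^\beta|u|^{p-\beta}-C\Theta_r$.
\item On $\{S>0,|u|\ge r\}$ we have $Q_nF-F\ge-r^p\ge\ep^\beta|u|^{p-\beta}-2\Theta_r$, because $\ep\le r$.
\item On $\{S\le0\}$ we have $F=0$, so $Q_nF-F\ge0$.
\end{itemize}
By \eqref{stat}, $C\mu_n(\Theta_r)\ge\ep^\beta\mu_n(|u|^{p-\beta};S>0)$. Since $G\ge c|u|^p$ for $|x|\le1$, the set $\{S>0\}$ contains $\{|x|\le1,|u|>L\ep\}$ for some $L$. Lemma \ref{inject} now completes the proof of \eqref{flux}.

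\emph{Step 3: tails and moments.} As $\Theta_r\ge r^p$ on $\{|u|\ge r\}$, \eqref{flux} gives
\begin{equation}\label{uptail}
\mu_n(|u|>r)\le C(\ep/r)^p,\qquad 0<r\le1 .
\end{equation}
(For $r<\ep$ this is trivial.) Let $\delta\in(0,1)$ and $\ep\le r\le\delta$. By \eqref{uptail}, $\mu_n(\Theta_r;|u|\le\delta r)\le C\delta^\beta\ep^p$. On $\{|u|>r/\delta\}$ we have $\Theta_r=\delta^\beta\Theta_{r/\delta}$, so this set also contributes at most $C\delta^\beta\ep^p$. For a small fixed $\delta$, the set $\{\delta r<|u|\le r/\delta\}$ therefore carries half of the lower bound in \eqref{flux}. On this set $\Theta_r\le Cr^p$, whence $\mu_n(|u|>\delta r)\ge c(\ep/r)^p$. This proves the tail estimate with $r_1=\delta^2$. The estimate for $\nu$ follows from it by Theorem \ref{thCLT}(ii).

Integrating the tail bounds gives $\mu_n((|u|\wedge1)^q)\asymp\omega_n(q)$. By \eqref{E2}, \eqref{E3} and \eqref{E4},
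\[
Q_n|u|^q\le e^{-q\kappa/4}|u|^q+C(|u|\wedge1)^q+Ch^q .
\]
So \eqref{stat} gives $\mu_n(|u|^q)\le C\mu_n((|u|\wedge1)^q)+C\ep^q$, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{thneg}}

Consider the projective chain $(X_k(x),J_k(x)v/|J_k(x)v|)$ on $\R^d\times S^{d-1}$. It has invariant probabilities, and their first marginal is $\pi$. We need a version of a theorem of Furstenberg and Kifer \cite{FK}.

\begin{lem}\label{FK}
Under (I), every invariant probability $\varrho$ of the projective chain satisfies $\int\E\log|J_1(x)v|\,d\varrho=\lambda$.
\end{lem}

\begin{proof}
We may assume that $\varrho$ is ergodic. The integral is at most $\lambda$. Put $\chi_t(x,v)=\E[|J_t(x)v|/\|J_t(x)\|]$. If the integral is smaller than $\lambda$, the theorems of Birkhoff and Kingman give a point $(x_1,v_1)$, $v_1\ne0$, with $\chi_t(x_1,v_1)\to0$.

Each $\chi_t(x,\cdot)$ is a seminorm bounded by $|v|$, and its values on the coordinate vectors sum to at least $1$. By \eqref{E1}, $\chi_{t+s}(x,v)=\E\chi_t(X_s(x),v)+O(\sqrt s\,|v|)$ for $s\le1$. In view of \eqref{BEL}, the averages $T^{-1}\int_0^T\chi_t\,dt$ have a continuous, locally uniform limit $\chi$ along some sequence $T\to\infty$. Submultiplicativity of the norm gives
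\[
\chi(x,v)\ge\E\big[\|J_s(x)\|^{-1}\chi(X_s(x),J_s(x)v)\big],\qquad s>0 .
\]
Hence $\{\chi=0\}$ is an invariant subbundle. It contains $(x_1,v_1)$ and is not the whole space, which contradicts (I).
\end{proof}

\emph{Step 1: $\Lambda(p)>0$ for all $p>0$.} This is clear if $\lambda>0$. Suppose that $\lambda=\Lambda(p)=0$, and start the projective chain from an invariant law. The ratio $Z_k=G_p(X_k,J_kv)/G_p(X_0,v)$ has mean one. Moreover
\[
\log Z_k=p\log|J_kv|+\zeta_k-\zeta_0,\qquad \zeta_k=\log G_p\big(X_k,J_kv/|J_kv|\big).
\]
The variables $\zeta_k$ and $\zeta_0$ have the same law, and $(\zeta_k-\zeta_0)^+$ is integrable. By truncation, $\E(\zeta_k-\zeta_0)=0$. Lemma \ref{FK} then gives $\E\log Z_k=0$, so $Z_k=1$ a.s. Thus for some $(x,v)$ we have $\|J_k(x)\|^p\ge G_p(x,v)>0$ a.s.\ for all $k$.

On the other hand, for some $M$ and every $k$, it happens with positive probability that $\|J_1\|\le M$ and $|X_t|>R$ on $[1,k]$. On this event $\|J_k\|\le Me^{-\kappa(k-1)}$, which is a contradiction.

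\emph{Step 2: no polynomial rate.} Let $0<p\le1$ and $S=\widetilde G_p-M\ep^p(\jb x^p+M)$. On $\{S>0\}$ we have $M\ep^p(\jb x^p+M)\le|u|^p$. By \eqref{E4}, $\E\jb{X_1(x)}^p\le\jb x^p+C$. So \eqref{Gtilde} and Lemma \ref{pert} give, on $\{S>0,|u|\le\delta\}$,
\[
Q_nS-S\ge c|u|^p-C|u|^{2p}-Ch^p-CM\ep^p\ge\big(c-C\delta^p-C/M\big)|u|^p\ge c'\ep^p,
\]
provided that $\delta$ is small and $M$ is large. Moreover, $Q_nS^+-S^+$ is non-negative on $\{S\le0\}$ and is at least $-|u|^p$ everywhere. By \eqref{stat} and the Cauchy--Schwarz inequality,
\[
c'\ep^p\,\mu_n(S>0,|u|\le\delta)\le\mu_n(|u|^p;|u|>\delta)\le C\mu_n(|u|>\delta)^{1/2}.
\]
Lemma \ref{inject} and \eqref{Gtilde} show that $\mu_n(S>0)\ge c$. Hence $\mu_n(|u|>\delta)\ge c\,\ep^{2p}$, and $p$ may be taken arbitrarily small.

\emph{Step 3: the case $\lambda>0$.} Put $\ell(x,u)=\log(|u|/\jb x^A)$. On $\R^d\times S^{d-1}$ the function $f=P\ell-\ell$ is bounded and continuous by \eqref{E1}. By \eqref{E4} we can fix $A\ge1$ such that $f\ge\lambda$ outside a compact set. By Lemma \ref{FK}, $f$ has mean $\lambda$ under every invariant law of the projective chain. Lemma \ref{aver}, applied to $-f$, gives an integer $T$ with $P_T\ell-\ell\ge3$. By \eqref{E1} and \eqref{E2} there is $\delta\in(0,1)$ such that
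\[
\E\,\ell(X_T(x),\Delta_T)-\ell(x,u)\ge\begin{cases}2,&0<|u|\le\delta,\\-C,&|u|>\delta.\end{cases}
\]
Let $\ell_n=\max(\ell,\log(L\ep))$ and $\mathcal E=X^n_T(x+u)-X_T(x+u)$. Since $A\ge1$,
\[
\ell_n(X_T(x),\Delta_T+\mathcal E)\ge\ell(X_T(x),\Delta_T)-\frac{|\mathcal E|}{L\ep\jb{X_T(x)}} .
\]
By \eqref{E1} and \eqref{E3}, the last fraction has expectation at most $C\jb u/L$. Fix $L$ large and put $O=\{\ell>\log(L\ep)\}$. Then $Q_n^T\ell_n-\ell_n$ is at least $1$ on $O\cap\{|u|\le\delta\}$, at least $-C\jb u$ on the rest of $O$, and non-negative outside $O$. Invariance of $\mu_n$ yields
\[
\mu_n(O\cap\{|u|\le\delta\})\le C\mu_n(|u|>\delta)^{1/2}.
\]
As $\mu_n(O)\ge c$ by Lemma \ref{inject}, we conclude that $\mu_n(|u|>\delta)\ge c$. \qed

\subsection{Proof of Theorem \ref{thopt}}

We use the coupling of noise technique of \cite{MY}. Let $\widetilde W$ be a Brownian motion that agrees with $W$ on the grid $\{i/n\}$ and has independent bridges in between. Let $\widetilde X$ be the solution of \eqref{sde} driven by $\widetilde W$. The pairs $(X_k,\widehat X_k)$ and $(\widetilde X_k,\widehat X_k)$ have the same law, so
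\[
\E|\widetilde X_k-X_k|^q\le C_q\,\E|\widehat X_k-X_k|^q .
\]
It therefore suffices to prove the lower bounds for the invariant laws of the chain $(X_k,\widetilde X_k-X_k)$.

The proofs of Theorems \ref{thCLT}(i) and \ref{thneg}, and of the statements on $\mu_n$ in Theorem \ref{thmain}, used only four properties of $X^n$. These are the joint Markov property at integer times, the moment bounds, \eqref{E3} and Lemma \ref{inject}. The first two are clear for $\widetilde X$. The bound \eqref{E3} holds for $\widetilde X$ at integer times, because $X$ and $\widetilde X$ have the same Euler approximation on the grid.

It remains to check the case $u_n/\ep\to v$ in the proof of Lemma \ref{inject}. Define $B^n$ and $\widetilde B^n$ from $W$ and $\widetilde W$ as in the proof of Lemma \ref{finite}. The function $g_n-\frac12$ has mean zero on each grid interval, so the grid increments of $W$, $B^n$ and $\widetilde B^n$ are independent. Hence $(W,B^n,\widetilde B^n)$ converges in law to three independent Brownian motions $(W,B,\widetilde B)$, and $\widetilde W-W\to0$ locally uniformly in probability. Write
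\[
\widetilde X_1(x_n+u_n)-X_1(x_n)=\big[X^n_1(x_n+u_n)-X_1(x_n)\big]-\big[X^n_1(x_n+u_n)-\widetilde X_1(x_n+u_n)\big].
\]
Divided by $\ep$, this converges in law, jointly with $X_1$, to $V_1-\widetilde V_1$. Here $V$ and $\widetilde V$ solve \eqref{limA} with $B$ and $\widetilde B$ respectively, $V_0=v$ and $\widetilde V_0=0$. Given $W$, the limit is Gaussian with twice the covariance found in Lemma \ref{inject}, so the proof of that lemma applies. \qed

\begin{thebibliography}{99}\small

\bibitem{Arn} L. Arnold (1984): A formula connecting sample and moment stability of linear stochastic systems. \emph{SIAM J. Appl. Math.} 44.

\bibitem{BS} P.H. Baxendale and D.W. Stroock (1988): Large deviations and stochastic flows of diffeomorphisms. \emph{Probab. Theory Related Fields} 80.

\bibitem{CDO} D. Crisan, P. Dobson and M. Ottobre (2021): Uniform in time estimates for the weak error of the Euler method for SDEs and a pathwise approach to derivative estimates for diffusion semigroups. \emph{Trans. Amer. Math. Soc.} 374.

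\bibitem{DM} A. Durmus and \'E. Moulines (2019): High-dimensional Bayesian inference via the unadjusted Langevin algorithm. \emph{Bernoulli} 25.

\bibitem{EL} K.D. Elworthy and X.-M. Li (1994): Formulae for the derivatives of heat semigroups. \emph{J. Funct. Anal.} 125.

\bibitem{FG1} W. Fang and M.B. Giles (2019): Multilevel Monte Carlo method for ergodic SDEs without contractivity. \emph{J. Math. Anal. Appl.} 476.

\bibitem{FG2} W. Fang and M.B. Giles (2020): Adaptive Euler--Maruyama method for SDEs with nonglobally Lipschitz drift. \emph{Ann. Appl. Probab.} 30.

\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow (2017): Synchronization by noise. \emph{Probab. Theory Related Fields} 168.

\bibitem{FK} H. Furstenberg and Y. Kifer (1983): Random matrix products and measures on projective spaces. \emph{Israel J. Math.} 46.

\bibitem{GM} M.B. Giles, M.B. Majka, L. Szpruch, S.J. Vollmer and K.C. Zygalakis (2020): Multi-level Monte Carlo methods for the approximation of invariant measures of stochastic differential equations. \emph{Stat. Comput.} 30.

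\bibitem{Gol} C.M. Goldie (1991): Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1.

\bibitem{GL} Y. Guivarc'h and \'E. Le Page (2016): Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52.

\bibitem{HMS} M. Hairer, J.C. Mattingly and M. Scheutzow (2011): Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149.

\bibitem{JP} J. Jacod and P. Protter (1998): Asymptotic error distributions for the Euler method for stochastic differential equations. \emph{Ann. Probab.} 26.

\bibitem{Kes} H. Kesten (1973): Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131.

\bibitem{Kun} H. Kunita (1990): \emph{Stochastic Flows and Stochastic Differential Equations.} Cambridge University Press.

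\bibitem{KP1} T.G. Kurtz and P. Protter (1991): Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19.

\bibitem{KP2} T.G. Kurtz and P. Protter (1991): Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs. In \emph{Stochastic Analysis}, Academic Press.

\bibitem{LPP} V. Lemaire, G. Pag\`es and F. Panloup (2015): Invariant measure of duplicated diffusions and application to Richardson--Romberg extrapolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51.

\bibitem{MMS} M.B. Majka, A. Mijatovi\'c and L. Szpruch (2020): Nonasymptotic bounds for sampling algorithms without log-concavity. \emph{Ann. Appl. Probab.} 30.

\bibitem{MSH} J.C. Mattingly, A.M. Stuart and D.J. Higham (2002): Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. \emph{Stochastic Process. Appl.} 101.

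\bibitem{MY} T. M\"uller-Gronbach and L. Yaroslavtseva (2023): Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise. \emph{Ann. Appl. Probab.} 33.

\bibitem{Nak} H. Nakao (1998): Asymptotic power law of moments in a random multiplicative process with weak additive noise. \emph{Phys. Rev. E} 58.

\bibitem{Pik} A.S. Pikovsky (1992): Statistics of trajectory separation in noisy dynamical systems. \emph{Phys. Lett. A} 165.

\bibitem{PVY} M. Podolskij, B. Veliyev and N. Yoshida (2018): Edgeworth expansion for Euler approximation of continuous diffusion processes. arXiv:1811.07832.

\bibitem{SV} D.W. Stroock and S.R.S. Varadhan (1972): On the support of diffusion processes with applications to the strong maximum principle. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. III.

\bibitem{Tal} D. Talay (1990): Second-order discretization schemes of stochastic differential systems for the computation of the invariant law. \emph{Stochastics Stochastics Rep.} 29.

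\end{thebibliography}

\end{document}
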